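\documentclass[12pt]{amsart}
\usepackage[margin=.75in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\bka}{{\boldsymbol{\kappa}}}
\newcommand{\bemp}{{\boldsymbol{\emptyset}}}
\newcommand{\ta}{\tilde{a}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\sle}{\widehat{\mathfrak{sl}_e}}
\newcommand{\slinf}{\mathfrak{sl}_\infty}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sym}{\mathrm{Sym}}
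\newcommand{\tr}{\mathrm{tr}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sR}{{}^*\!R}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dep}{dp}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Mullineux involutions and Alvis-Curtis duality]{Generalized Mullineux involutions and Alvis-Curtis duality for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gerber, Jacon and Norton realized their generalized Mullineux involution by a perverse equivalence in characteristic $0$. They asked whether a refinement of it, depending on a prime, is related to Alvis-Curtis duality. We prove that this refinement is exactly the permutation of simple unipotent modules induced by the duality at unitary primes. We thereby compute the permutation in every non-defining characteristic for $\GU_N(q)$, and for $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$ with $q$ odd. The proof gives the Harish-Chandra branching rule without assuming that the characteristic is large.
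\end{abstract}

\maketitle

\section*{Introduction}

The Alvis-Curtis duality of a finite reductive group $G$ exchanges the trivial character with the Steinberg character, just as tensoring with the sign exchanges the two linear characters of a symmetric group. In non-defining characteristic $\ell>0$ it no longer preserves irreducibility. It is however a derived equivalence \cite{CaRi}, and a perverse one \cite{CR17}, so it still induces an involution $\sd_G$ of the set of simple modules. For symmetric groups the analogous involution is that of Mullineux \cite{Mul}, \cite{FK}. For $G=\GL_n(q)$, Dudas and Jacon \cite{DJ} expressed $\sd_G$ through a sequence of Mullineux involutions, one for the order of $q$ modulo $\ell$ and the others for $\ell$ itself.

Gerber, Jacon and Norton \cite{GJN} constructed an involution $\Phi$ of charged multipartitions from the commuting crystals on higher level Fock spaces. They proved that $\Phi$ is induced by Ringel duality for cyclotomic Cherednik algebras over $\C$. They also refined $\Phi$ to a family of involutions $\Phi^{(\ell)}$, which specializes to $\Phi$ for large $\ell$. They left open whether, in level two, this family is related to Alvis-Curtis duality in characteristic $\ell$ for unitary groups and for groups of types $B$ and $C$ \cite[Section 4]{GJN}.

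One obstacle is that the Harish-Chandra series of these groups were only partly known. Linear primes were reduced to type $A$ by Gruber and Hiss \cite{GrH}, and unitary groups with $\ell\mid q+1$ were studied by Geck, Hiss and Malle \cite{GHM94}, \cite{GHM96}. At the other unitary primes, the weak series are described by an $\sle$-crystal. This was conjectured in \cite{GHJ} and proved in \cite{DVV1} for unitary groups, and proved in \cite{DVV2}, \cite{DN} in types $B$ and $C$. Starting from the description of cuspidal modules in \cite{DVV2}, Norton \cite{No} determined the actual series of $\GU_N(q)$ for odd $e\geq3$ and $\ell>N/e$, and predicted a similar rule in types $B$ and $C$. In that range $\Phi^{(\ell)}$ does not yet differ from $\Phi$.

Our results are as follows. At a unitary prime, the label of a simple unipotent module $S_\bla$ can be written $\bla=\tf_{i_r}\cdots\tf_{i_1}\ta_\si\bka$, where $\bka$ is a source of both the $\sle$- and the $\slinf$-crystal. In Theorem \ref{HC} we read off the cuspidal support of $S_\bla$ from $r$, $\bka$ and the $\ell$-adic expansion of the partition $\si$. This removes the bound on $\ell$ from Norton's theorem and extends it to types $B$ and $C$. Our main result, Theorem \ref{main}, states that
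$$\sd_G(S_\bla)=S_{\Phi^{(\ell)}(\bla)}.$$
Both theorems hold for $\GU_N(q)$ at all unitary primes, and for $\Sp_{2n}(q)$ and $\SO_{2n+1}(q)$, $q$ odd, at all odd unitary primes. The prime $2$ and the linear primes are settled in Corollary \ref{two} and Proposition \ref{linear}, and Corollary \ref{allblocks} treats the non-unipotent modules of $\GU_N(q)$. Corollary \ref{ringel} says exactly when the combinatorial Alvis-Curtis and Ringel dualities agree. Section \ref{rest} lists the groups that we do not treat.

The proof has two main steps. Proposition \ref{rankone} shows that certain Hecke algebras of rank one are local, so that a suitable Harish-Chandra restriction preserves simplicity. Proposition \ref{leading} computes leading terms of Heisenberg operators on the Fock space. The use of a Heisenberg algebra to detect supports comes from Shan and Vasserot \cite{SV} and from \cite{DVV2}. The use of unitriangularity to identify labels comes from \cite{DVV1} and \cite{No}.

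\section{The Alvis-Curtis duality}\label{review}

Throughout, $q$ is a prime power, $\ell\nmid q$ is a prime, and $\kk$ is an algebraically closed field of characteristic $\ell$. Our $\ell$ is the parameter called $d$ in \cite{GJN}.

\subsection{Harish-Chandra series}\label{hcfacts}

Let $G$ be a finite reductive group over $\F_q$. We write $R_L^G$ and $\sR_L^G$ for Harish-Chandra induction and restriction. A simple $\kk G$-module $S$ has a cuspidal support $(L,Y)$, unique up to conjugacy. The simple modules with this support form the series of $(L,Y)$. We use the following facts \cite{Hi}, \cite[Theorem 2.4]{GHM96}.
\begin{itemize}
\item The series of $(L,Y)$ is the set of simple quotients of $R_L^GY$, and also its set of simple submodules.
\item For $S$ in this series, $\sR_M^GS\neq0$ if and only if $M$ contains a conjugate of $L$.
\item The functor $\Hom_G(R_L^GY,-)$ induces a bijection from the series onto the set of simple right $\End_G(R_L^GY)$-modules.
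\end{itemize}
The depth $\dep(S)$ is the difference between the semisimple $\F_q$-ranks of $G$ and $L$.

\subsection{The combinatorial duality}

Let $\sD_G$ be the Alvis-Curtis duality on the Grothendieck group of $\kk G$, normalized to fix cuspidal modules. It is an involution, and it commutes with $\sR_M^G$ up to sign. By perversity (\cite{CR17}, see \cite[Section 2.3]{DJ}) there is an involution $\sd_G$ of the set of simple modules, preserving each series, such that
\begin{equation}\label{perv}
\sD_G[S]\in\pm[\sd_G S]+\sum_{\dep(T)<\dep(S)}\Z[T].
\end{equation}

\begin{lemma}\label{unique}
Let $\pi$ be a permutation of a set of simple $\kk G$-modules such that $\pi(S)$ always has non-zero coefficient in $\sD_G[S]$. Then $\pi=\sd_G$ on this set.
\end{lemma}

\begin{proof}
We have $\dep(\pi(S))\leq\dep(S)$ by \eqref{perv}. Summing over $S$ shows that equality always holds. Now apply \eqref{perv} again.
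\end{proof}

\subsection{General linear groups}

For a partition $\si$, let $\si^m$ be obtained by repeating each part $m$ times, and let $\sqcup$ denote the union of parts. There is a unique expansion $\si=\bigsqcup_{j\geq0}\si_{(j)}^{\ell^j}$ in which every $\si_{(j)}$ is $\ell$-regular. With $m_\ell$ the Mullineux involution, put
$$\sM_\ell(\si)=\bigsqcup_{j\geq0}m_\ell(\si_{(j)})^{\ell^j}.$$
Then $\sM_\ell(\si)=\si^\tr$ if $|\si|<\ell$, and $\sM_2$ is the identity.

Let $Q$ be a power of $q$, and let $e\geq1$ be its order modulo $\ell$. A module is unipotent if it belongs to the sum of the blocks containing unipotent characters. We identify the complexified Grothendieck group of unipotent modules of all the $\kk\GL_a(Q)$ with the ring $\Sym$ of symmetric functions. The reductions of the unipotent characters are the Schur functions $\mathsf{s}_\mu$. We write $\mathsf{e}_k$ and $\mathsf{p}_k$ for the elementary functions and the power sums. Only the empty partition is $1$-regular.

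\begin{theorem}[\cite{Ja}, \cite{DD}, \cite{DJ}]\label{GL}
The simple unipotent $\kk\GL_a(Q)$-modules $S(\mu)$ are labeled by the partitions of $a$, and the following hold.
\begin{enumerate}
\item $[S(\mu)]\in\mathsf{s}_\mu+\sum_{\nu\rhd\mu}\Z\mathsf{s}_\nu$.
\item The cuspidal ones are the $C_a=S(1^a)$ with $a=1$ or $a=e\ell^j$, $j\geq 0$. The cuspidal character attached to an $\ell$-element of $\overline{\F}_Q^\times$ of degree $a$ over $\F_Q$ reduces to $C_a$.
\item If $\rho$ is $e$-regular, then $S(\rho\sqcup\si^e)$ lies in the series of $C_1^{\otimes|\rho|}\otimes\bigotimes_jC_{e\ell^j}^{\otimes|\si_{(j)}|}$.
\item If $a$ runs over integers $e\ell^j$, the module induced from $\bigotimes_aC_a^{\otimes n_a}$ has endomorphism algebra $\kk[\prod_a\fS_{n_a}]$. Its standard basis consists of multiples of the group elements.
\item If $\rho$ is $e$-regular, the combinatorial duality sends $S(\rho\sqcup\si^e)$ to $S(m_e(\rho)\sqcup\sM_\ell(\si)^e)$.
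\end{enumerate}
\end{theorem}

\section{The generalized Mullineux involution in level two}\label{comb}

In this section we fix integers $e\geq1$ and $s$.

\subsection{The Fock space and its $\sle$-crystal}\label{fock}

A \emph{symbol} $\bla$ is a bipartition $(\la^1,\la^2)$ together with a charge $(s_1,s_2)\in\Z^2$ such that $s_1+s_2=s$. Its abacus has beads at the positions $(\la^c_k-k+1+s_c,\,c)$, for $k\geq1$ and $c=1,2$. The position $(x,c)$ has \emph{residue} $x \bmod e$. Its \emph{height} is $x$ if $c=1$, and $x-e/2$ if $c=2$. The positions of residue $i$ have distinct heights, which form the set $i+\frac e2\Z$.

Adding a box moves a bead one step to the right. We give the box the residue and height of the position that the bead leaves. Let $n_\bla(i,h)$ be the number of beads, and $N_\bla(i,h)$ the number of boxes, of residue $i$ and height at least $h$. If $\bemp$ is the empty symbol with the same charge, then
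\begin{equation}\label{flow}
n_\bla(i,h)=n_\bemp(i,h)+N_\bla(i-1,h-1)-N_\bla(i,h).
\end{equation}

Let $\cF$ be the complex vector space with the symbols as a basis, orthonormal for a bilinear form $\langle\,,\rangle$. The part of $\cF$ with a given charge is identified with $\Sym\otimes\Sym$ by $\bla\mapsto\mathsf{s}_{\la^1}\otimes\mathsf{s}_{\la^2}$. We let $f\in\Sym$ act by multiplication by its coproduct, and we denote adjoints by $\perp$.

If $e\geq2$, then $\cF$ is an $\sle$-module, in which the Chevalley generator $E_i$ removes an $i$-box in all possible ways. To describe the crystal, list the addable and removable $i$-boxes of $\bla$ by increasing height. Repeatedly cancel a removable box immediately followed by an addable one. Let $\varepsilon_i(\bla)$ be the number of surviving removable boxes. Then $\te_i$ removes the lowest of these, and $\tf_i$ adds the highest surviving addable box. If $e=1$ there are no such operators.

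\subsection{Periods}

Let $P_j(i)$ be the height of the $j$-th highest bead of residue $i$ in $\bla$. The functions $P_j$ on $\Z/e\Z$ determine $\bla$, and $P_1>P_2>\cdots$, where inequalities between functions are required at every point. Moving the $e$ beads recorded by $P_j$ by $r$ steps gives the function
$$P_j[r](i)=P_j(i-r)+r.$$
Call $\bla$ \emph{periodic} if $P_j[1]\geq P_j$ for all $j$. Equivalently, $n_\bla(i,h)-n_\bla(i+1,h+1)\geq0$ for all $i,h$. For $e\geq2$, this difference counts the addable minus the removable $i$-boxes of height at least $h$. So the periodic symbols are the highest weight vertices of the crystal, as in \cite{JL}. For $e=1$, every symbol is periodic.

If $\bla$ is periodic, then $P_j[r]$ is weakly increasing in $r$. For any partition $\si$ we thus have $P_j[\si_j]\geq P_j[\si_{j+1}]>P_{j+1}[\si_{j+1}]$. Hence the functions $P_j[\si_j]$ define a periodic symbol, which we denote by $\bla+\si$. It has $|\si|$ more boxes of each residue than $\bla$.

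Let $g_j(\bla)$ be the largest $g\geq0$ with $P_j[-g]>P_{j+1}$. A periodic symbol $\bka$ is \emph{cuspidal} if all the $g_j(\bka)$ vanish. In that case we write $\ta_\si\bka=\bka+\si$.

\begin{lemma}\label{decomp}
Every symbol can be written
\begin{equation}\label{normal}
\bla=\tf_{i_r}\cdots\tf_{i_1}\ta_\si\bka
\end{equation}
with $\bka$ cuspidal, and $r$, $\si$ and $\bka$ are unique. If $e=1$ then $r=0$.
\end{lemma}

\begin{proof}
Each component of the crystal has a unique highest weight vertex, so we may assume that $\bla$ is periodic. For large $j$ we have $P_{j+1}=P_j-e/2$. Then $P_j[-1]>P_{j+1}$ would force $P_j[-1]\geq P_j$, which is impossible because the sum of the values drops by $e$. So $g_j(\bla)=0$ for large $j$. Since $g_j(\bka+\si)=g_j(\bka)+\si_j-\si_{j+1}$, the only possible choice is $\si_j=\sum_{k\geq j}g_k(\bla)$. For this choice the functions $P_j[-\si_j]$ are strictly decreasing in $j$, and they define a cuspidal symbol.
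\end{proof}

For $e\geq2$, the $P_j$ are the $e$-periods of \cite{JL}. By \cite{Ger}, \cite{GN} (see \cite[Section 1]{No}), the cuspidal symbols are the common sources of the $\sle$- and $\slinf$-crystals, and $\ta_\si$ is the $\slinf$-crystal operator used in \cite{GJN}. We need this only to compare our statements with theirs.

\subsection{The involution $\Phi^{(\ell)}$}

For $\bla$ as in \eqref{normal}, set
\begin{equation}\label{defphi}
\Phi^{(\ell)}(\bla)=\tf_{s-i_r}\cdots\tf_{s-i_1}\,\ta_{\sM_\ell(\si)}\,\bka.
\end{equation}
This is a well-defined involution. Indeed, for $e\geq2$ all the $\ta_\si\bka$ have the same weight $\Lambda_a+\Lambda_b$ modulo the null root. We have $a+b\equiv s \pmod e$, because the map $\Lambda_i\mapsto i \bmod e$ kills the roots. So the components of the $\ta_\si\bka$ are copies of one highest weight crystal, whose highest weight is fixed by the diagram automorphism $i\mapsto s-i$.

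\begin{remark}\label{compare}
The maps of \cite{GJN} change the charge $(s_1,s_2)$ into $(-s_2,-s_1)$. Adding $s$ to both entries restores the charge and turns the residue $-i$ into $s-i$. After this shift, $\Phi$ fixes the cuspidal symbols \cite[Section 3.6]{GJN}. Hence $\Phi$ is given by \eqref{defphi} with $\si^\tr$ in place of $\sM_\ell(\si)$, and \eqref{defphi} is the refinement of \cite[Section 4]{GJN}. In the formula given there, the Mullineux map applied to the $d$-regular partitions $\si_{(j)}$ is to be read as $m_d$.
\end{remark}

\subsection{Leading terms of Heisenberg operators}

For symbols with the same charge and size, write $\bmu\preceq\bla$ if $N_\bmu(i,h)\leq N_\bla(i,h)$ for all $i,h$. This is a partial order, since a partition is determined by the lengths of its diagonals. It is a variant of the Dunkl-Griffeth order used in \cite{DN}.

Let $\cW\subset\cF$ be the common kernel of the $E_i$, with $\cW=\cF$ if $e=1$. If $\si^\tr=(k_1,\ldots,k_p)$, put $\mathsf{b}_\si=\mathsf{e}_{ek_1}\cdots\mathsf{e}_{ek_p}$.

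\begin{proposition}\label{leading}
Let $\bla=\ta_\si\bka$ with $\bka$ cuspidal. There are integers $c_\bnu$, with $c_\bla>0$, such that
$$\langle\mathsf{b}_\si\bka,v\rangle=\sum_{\bnu\preceq\bla}c_\bnu\langle\bnu,v\rangle\qquad\text{for all }v\in\cW.$$
\end{proposition}

\begin{proof}
Grade $\cF$ by the numbers of boxes of each residue. The subspace $\cW$ is graded. Let $A_k$ be the component of degree $(k,\ldots,k)$ of the operator $\mathsf{e}_{ek}$. By the Pieri rule, $A_k\bmu$ is the sum of the symbols obtained from $\bmu$ by simultaneously moving $k$ beads of each residue one step to the right.

We first show that $\mathsf{e}_{ek}^\perp$ preserves $\cW$ and agrees there with $A_k^\perp$. This is clear for $e=1$. Let $e\geq2$, and use the usual action of the matrix units $E_{x,y}$ on each factor $\Sym$. Then $E_i=\sum_{x\equiv i}E_{x,x+1}$, and $\mathsf{p}_r^\perp=\sum_xE_{x,x+r}$ by the Murnaghan-Nakayama rule. If $e\nmid r$, then $\mathsf{p}_r^\perp$ is a sum of positive real root vectors of $\sle$, so it kills $\cW$. If $e\mid r$, it commutes with the $E_i$ and has degree $-(r/e,\ldots,r/e)$. Expanding $\mathsf{e}_{ek}$ in power sums, we see that $\mathsf{e}_{ek}^\perp$ restricts to an endomorphism of $\cW$ of degree $-(k,\ldots,k)$. This proves the claim. Consequently
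$$\langle\mathsf{b}_\si\bka,v\rangle=\langle A_{k_1}\cdots A_{k_p}\bka,v\rangle\qquad(v\in\cW).$$

Next, let $\bnu$ occur in $A_k\bmu$. At most $\min(k,n_\bmu(i,h))$ beads of residue $i$ and height at least $h$ have been moved. By \eqref{flow},
\begin{equation}\label{greedy}
N_\bnu(i,h)\leq\min\big(N_\bmu(i,h)+k,\ n_\bemp(i,h)+N_\bmu(i-1,h-1)\big).
\end{equation}
The right-hand side is weakly increasing in $\bmu$. If $\bmu'$ is periodic, then $\bmu'+(1^k)$ occurs in $A_k\bmu'$, and it is obtained by moving the $k$ highest beads of each residue. So \eqref{greedy} is an equality for this pair. It follows that $\bmu\preceq\bmu'$ implies $\bnu\preceq\bmu'+(1^k)$.

The $A_k$ have non-negative coefficients. By induction on $p$, the vector $A_{k_1}\cdots A_{k_p}\bka$ therefore contains $\bka+\si$ with positive coefficient, and all its other terms are smaller.
\end{proof}

\section{Harish-Chandra series of finite classical groups}\label{groups}

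\subsection{The groups}

Let $(G_n)_{n\geq0}$ be one of the towers
$$\GU_{2n}(q),\qquad\GU_{2n+1}(q),\qquad\Sp_{2n}(q),\qquad\SO_{2n+1}(q),$$
with $q$ odd in the last two cases. Put $Q=q^2$ for unitary groups and $Q=q$ otherwise, and write $\GL_a$ for $\GL_a(Q)$. From now on, $e$ is the order of $Q$ modulo $\ell$. The standard Levi subgroups of $G_n$ are the $G_m\times\GL_{a_1}\times\cdots\times\GL_{a_p}$ with $m+\sum a_j=n$. A simple module supported on this subgroup has depth $p$.

The prime $\ell$ is \emph{unitary} if $-q$ has odd order modulo $\ell$ (unitary groups), or if $q$ has even order modulo $\ell$ (types $B$ and $C$). In both cases this order equals $e$. We also count $\ell=2$ as unitary in all types. The other primes are \emph{linear}. In the rest of this section, $\ell$ is unitary.

\subsection{Hecke algebras of rank one}

Computing Hecke parameters from characteristic $0$ goes back to \cite{GHM94}, \cite{GHM96}. In the next proof the module $X$ need not lift, because the intertwining operator is natural in $X$.

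\begin{proposition}\label{rankone}
Let $X$ be a simple cuspidal unipotent $\kk G_m$-module and let $a=e\ell^j$. Put $G=G_{m+a}$, $L=G_m\times\GL_a$ and $Y=X\otimes C_a$. Then $\End_G(R_L^GY)$ is a local algebra of dimension $2$.
\end{proposition}

\begin{proof}
Let $P=LU$ be the standard parabolic subgroup, and let $\epsilon=|U|^{-1}\sum_{u\in U}u$, so that $R_L^GY=\kk G\epsilon\otimes_{\kk L}Y$. The natural module of $G$ is $V_0\perp V_1$, where $V_0$ is that of $G_m$ and $V_1$ is hyperbolic of dimension $2a$. Let $w\in G$ act on $V_1$ by $\left(\begin{smallmatrix}0&1\\ \eta&0\end{smallmatrix}\right)$, where $\eta=-1$ in the symplectic case and $\eta=1$ otherwise. On $V_0$ let it act by $1$, except in the orthogonal case with $a$ odd, where it acts by $-1$.

The element $w$ centralizes $G_m$ and normalizes $\GL_a$. As $C_a$ is the only simple cuspidal unipotent module of $\GL_a$, it has a linear automorphism $J$ with $Jg=(w^{-1}gw)J$ for $g\in\GL_a$. Define
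\begin{equation}\label{defT}
T(g\epsilon\otimes x\otimes y)=g\epsilon w\epsilon\otimes x\otimes Jy.
\end{equation}
By the Mackey formula, $1$ and $T$ form a basis of $\End_G(R_L^GY)$. We must show that $T$ has only one eigenvalue. Note that \eqref{defT} makes sense for any $G_m$-module $X$, and is natural in $X$.

\smallskip
\emph{Suppose that $\ell$ is odd.} Write $Q^a=q^{2c}$. Since $\ell$ is unitary, $c$ is an integer and $q^c\equiv-1 \pmod\ell$. Choose an $\ell$-element $\zeta\neq1$ of degree $a$ over $\F_Q$. Then $\zeta^{q^c}=\zeta^{-1}$, so the cuspidal character $\rho$ of $\GL_a$ attached to $\zeta$ is $w$-stable. Its reduction $C_a$ is simple, so its lattices are all homothetic, and we may assume that $J$ lifts to such a lattice. The unipotent characters form a basic set (see Section \ref{labels}), so $X$ is a composition factor of the reduction of a unipotent character $\chi$. Formula \eqref{defT} now defines an endomorphism $\widetilde T$ of a lattice affording $R_L^G(\chi\otimes\rho)$. By naturality and exactness, every eigenvalue of $T$ is the reduction of an eigenvalue of $\widetilde T$.

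The semisimple element of the dual group defined by $\zeta$ has each conjugate of $\zeta$ over $\F_Q$ as a double eigenvalue, and its other eigenvalues are $1$. Its centralizer is a twisted Levi subgroup, dual to $H=G_m\times\GU_2(q^c)$. Let $\hat\zeta$ be the corresponding linear character of $H$. The Coxeter torus $\F_{q^{2c}}^\times$ of $\GL_a$ is the maximally split torus of $\GU_2(q^c)$. Transitivity of Lusztig induction therefore gives
$$R_L^G(\chi\otimes\rho)=\pm R_H^G\big(\hat\zeta\cdot(\chi\otimes(1+\mathrm{St}))\big).$$
By \cite[Theorem 13.25]{DM}, this is a sum of two distinct irreducible characters, whose degrees are in the ratio $1:q^c$. Let $\alpha_1,\alpha_2$ be the scalars by which $\widetilde T$ acts on them. The induced module is a direct sum of subspaces indexed by $G/P$, and $\widetilde T$ maps each of them into the sum of the others. So $\widetilde T$ has trace zero, and $\alpha_1=-q^c\alpha_2$. Thus $\alpha_1$ and $\alpha_2$ have the same reduction.

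\smallskip
\emph{Suppose that $\ell=2$.} Write $T^2=\alpha+\beta T$. It suffices to show that $\beta=0$. Let $U^\circ$ be the set of $u\in U$ with $wuw\in PwP$. For such $u$ there is a unique $l(u)\in L$ with $wuw\in Uw\,l(u)U$. Taking the part of $\epsilon w\epsilon w\epsilon$ supported on $PwP$, we get
$$\beta J=|U|^{-1}\sum_{u\in U^\circ}l(u)J^2\qquad\text{on }Y.$$
Let $z\in Z(L)$ act by $1$ on $V_0$ and by $-1$ on $V_1$. It commutes with $w$, so conjugation by $z$ preserves $U^\circ$ and the function $l$. In characteristic $2$, only the fixed points contribute to the sum. These are elements $u_b$ acting trivially on $V_0$ and by $\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ on $V_1$, with $b$ invertible. There are none in the orthogonal case with $a$ odd. Otherwise, comparing lower left blocks gives $l(u_b)=\eta b\in\GL_a$. Hence $l(u_{-b})=z\,l(u_b)$. The central involution $z$ acts trivially on the simple module $Y$, and $b\neq-b$ because $q$ is odd. So the remaining terms also cancel in pairs.
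\end{proof}

\subsection{Periodic modules}

Call a simple unipotent $\kk G_n$-module \emph{periodic} if every factor $\GL_a$ of its cuspidal support has $a$ divisible by $e$. For $e=1$ this is no condition. For $e\geq2$ it means that no factor $\GL_1$ occurs, that is, that the Harish-Chandra restriction to $G_{n-1}\times\GL_1$ is zero.

\begin{theorem}\label{top}
The periodic simple modules of $G=G_n$ are in bijection with the pairs $(X,\si)$, where $\si$ is a partition and $X$ is a simple cuspidal unipotent $\kk G_m$-module, $m=n-e|\si|$. With $M=G_m\times\GL_{e|\si|}$, the module $S(X,\si)$ attached to such a pair satisfies
$$\sR_M^G\,S(X,\si)\simeq X\otimes S(\si^e),$$
and it has the same cuspidal support as $X\otimes S(\si^e)$.
\end{theorem}

\begin{proof}
Consider a cuspidal pair
$$L=G_m\times\prod_a\GL_a^{n_a},\qquad Y=X\otimes\bigotimes_aC_a^{\otimes n_a},$$
where $a$ runs over integers $e\ell^j$. Put $M=G_m\times\GL_{n-m}$, $\cH=\End_G(R_L^GY)$ and $\cH_M=\End_M(R_L^MY)\subset\cH$. The relative Weyl group $W$ of $L$ is a product of Coxeter groups of types $B_{n_a}$, and it fixes $Y$.

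We use the standard description of $\cH$ \cite[Section 3]{GHM96}. It has a basis of invertible elements $B_w$, $w\in W$, with $B_wB_{w'}\in\kk^\times B_{ww'}$ whenever the lengths in $W$ add. The $B_w$ with $w\in\prod_a\fS_{n_a}$ span $\cH_M$. If $t_a$ is the simple reflection of the factor $B_{n_a}$ lying outside $\fS_{n_a}$, then $1$ and $B_{t_a}$ span a copy of the rank one algebra attached to $X\otimes C_a$.

By Theorem \ref{GL} (4) we identify $\cH_M$ with $\kk[\prod_a\fS_{n_a}]$. By Proposition \ref{rankone}, some multiple $x_a$ of $B_{t_a}$ satisfies $(x_a-1)^2=0$. Let $\tau$ be the simple transposition adjacent to $t_a$, if there is one. The braid relations in $W$ show that $x_a$ commutes, up to non-zero scalars, with $\tau x_a\tau$, with the other simple transpositions, and with the other $x_b$. All these scalars are $1$, because a unipotent element is not conjugate to any other multiple of itself. We obtain a surjection
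$$\bigotimes_a\big(\kk[x]/(x-1)^2\big)\wr\fS_{n_a}\longrightarrow\cH,$$
which is an isomorphism since both sides have dimension $|W|$. So $\cH$ is the direct sum of $\cH_M$ and a nilpotent ideal. Restriction is therefore a bijection from the simple $\cH$-modules to the simple $\cH_M$-modules.

Now let $S$ lie in the series of $(L,Y)$, and put $Z=\sR_M^GS$. By adjunction and the previous paragraph, $\Hom_M(R_L^MY,Z)$ is a simple $\cH_M$-module. Every $G$-conjugate of $(L,Y)$ that is a cuspidal pair of $M$ is $M$-conjugate to $(L,Y)$. By the Mackey formula, $\sR_M^GR_L^GY$ is thus a direct sum of copies of $R_L^MY$. The module $Z$ is both a submodule and a quotient of this sum.

Let $Z'$ be a simple submodule of $Z$. It embeds in $R_L^MY$, so it lies in the series of $(L,Y)$. Then $\Hom_M(R_L^MY,Z')$ is a non-zero submodule of $\Hom_M(R_L^MY,Z)$, so the two are equal. Since $Z$ is the sum of the images of the maps from $R_L^MY$, we get $Z=Z'$.

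Thus $\sR_M^G$ maps the series of $(L,Y)$ in $G$ to its series in $M$. This map is bijective, because restriction from $\cH$ to $\cH_M$ is bijective on simple modules. Theorem \ref{GL} (3) completes the proof.
\end{proof}

\subsection{Labels of the simple modules}\label{labels}

In the rest of this section, assume moreover that $\ell$ is odd in types $B$ and $C$.

The ordinary Harish-Chandra series of unipotent characters are indexed by integers $t\geq0$. The cuspidal character belongs to $\GU_{t(t+1)/2}(q)$ for unitary groups, and to $G_{t(t+1)}$ otherwise. Each series is labeled by bipartitions. Let $u$ be the even one of the integers $t$ and $-1-t$. We give these bipartitions the charge
$$\Big(\frac u2,\ \frac{e-1-u}2\Big)\ \text{ for unitary groups},\qquad\Big(u,\ \frac e2-1-u\Big)\ \text{ in types $B$ and $C$}.$$
So $s=(e-1)/2$ and $s=e/2-1$ respectively. The labeling is normalized as follows. For unitary groups, the symbol $\bla$ corresponds to the partition $\la$ whose numbers $\la_k-k+1$ are twice the heights of the beads. In types $B$ and $C$, the heights in the two rows are the entries of Lusztig's symbol, as in \cite{DN}. Let $\ba(\bla)$ be Lusztig's $a$-value of this character. We use three known results.

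\begin{itemize}
\item[(A)] The reductions of the unipotent characters form a basis of the Grothendieck group of unipotent modules. We identify them with the corresponding symbols in $\cF$. The simple modules can be labeled so that
$$[S_\bla]\in\bla+\sum_{\ba(\bmu)<\ba(\bla)}\Z\bmu.$$
See \cite{Ge} for unitary groups and \cite{BDT} in types $B$ and $C$.
\item[(B)] Harish-Chandra induction from $G_m\times\GL_a$ is the action of $\Sym$ defined in Section \ref{fock}, and restriction is its adjoint. The duality preserves the charge and sends $(\la^1,\la^2)$ to $(-1)^{|\la^1|+|\la^2|}((\la^2)^\tr,(\la^1)^\tr)$. This is ordinary character theory, see \cite[Chapters 3 and 4]{GM}.
\item[(C)] For $e\geq2$, Harish-Chandra restriction from $G_n$ to $G_{n-1}$ is a direct sum of functors inducing the $E_i$, and these are part of a categorical $\sle$-action \cite{DVV1}, \cite{DVV2}. Hence, if $S$ is simple and $r$ is maximal with $E_i^r[S]\neq0$, then $E_i^r[S]=r!\,[S']$ with $S'$ simple, and $(S',r)$ determines $S$ \cite[Proposition 5.20]{CR08}.
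\end{itemize}

\begin{lemma}[compare {\cite[Section 1.3]{DN}}]\label{afunction}
If $\bmu\prec\bla$, then $\ba(\bmu)>\ba(\bla)$.
\end{lemma}

\begin{proof}
Let $h_1\geq h_2\geq\cdots$ be the heights of the beads. For a convex function $F$, adding a box of height $h$ changes $\sum_kF(h_k)$ by $F(h+1)-F(h)$, which is weakly increasing in $h$. Hence $\sum_k\big(F(h_k(\bla))-F(h_k(\bmu))\big)\geq0$, with strict inequality for $F(h)=h^2$. So the sequence $(h_k(\bla))$ strictly dominates $(h_k(\bmu))$. By Lusztig's formulas, $\ba(\bmu)-\ba(\bla)$ is a positive multiple of
$$\sum_k(k-1)\big(h_k(\bmu)-h_k(\bla)\big)=\sum_{p\geq1}\sum_{k\leq p}\big(h_k(\bla)-h_k(\bmu)\big)>0.\qedhere$$
\end{proof}

The next result is due to Dudas, Varagnolo and Vasserot \cite{DVV1} and to Dudas and Norton \cite{DN}. We include a short proof in our conventions.

\begin{proposition}\label{crystal}
Let $e\geq2$ and $r=\varepsilon_i(\bla)$. Then $E_i^{r+1}[S_\bla]=0$ and $E_i^r[S_\bla]=r!\,[S_{\te_i^r\bla}]$.
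\end{proposition}

\begin{proof}
For a set $K$ of canceled pairs of $i$-boxes of $\bla$, let $\bla_K$ be obtained by removing the removable box and adding the addable box of each pair in $K$. Put $v_\bla=\sum_K(-1)^{|K|}\bla_K$. Each pair contributes the $\mathfrak{sl}_2$-invariant vector of $\C^2\otimes\C^2$, so $E_i^{r+1}v_\bla=0$ and $E_i^rv_\bla=r!\,v_{\te_i^r\bla}$. Also $\bla_K\succ\bla$ for $K\neq\emptyset$. By (A) and Lemma \ref{afunction}, the bases $(v_\bla)$ and $([S_\bla])$ are related by a matrix that is unitriangular for $\ba$. So if a subspace is spanned by a subset of each basis, the two subsets have the same labels.

By (C), this applies to the kernels of the powers of $E_i$. Hence, on the set of labels of $G_n$ with $\varepsilon_i(\bla)=r$, we have $E_i^{r+1}[S_\bla]=0$ and $E_i^r[S_\bla]=r!\,[S_{\pi(\bla)}]$ for an injective map $\pi$. It also applies to $E_i^r(\ker E_i^{r+1})$, so $\pi$ and $\te_i^r$ have the same image. Applying $E_i^r$ to the expansion of $[S_\bla]$ shows that $v_{\te_i^r\bla}$ occurs in $[S_{\pi(\bla)}]$. So $\te_i^r\bla=\pi(\bla)$ or $\ba(\te_i^r\bla)<\ba(\pi(\bla))$. Summing the $\ba$-values excludes the second case.
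\end{proof}

In particular, for every $e\geq1$, the module $S_\bla$ is periodic if and only if $\bla$ is, and then $[S_\bla]\in\cW$. Moreover, with $r=\varepsilon_i(\bla)$, adjunction shows that $S_\bla$ is a quotient of the module induced from $S_{\te_i^r\bla}\otimes C_1^{\otimes r}$. Therefore
\begin{equation}\label{addGL1}
S_\bla\ \text{ and }\ S_{\te_i^r\bla}\otimes C_1^{\otimes r}\ \text{ have the same cuspidal support.}
\end{equation}

\subsection{The branching rule}

\begin{theorem}\label{HC}
Let $\ell$ be a unitary prime, odd in types $B$ and $C$. Let $\bla=\tf_{i_r}\cdots\tf_{i_1}\ta_\si\bka$ be a label of $G_n$, with $\bka$ cuspidal, and put $m=n-r-e|\si|$. Then $S_\bka$ is cuspidal, $S_{\ta_\si\bka}=S(S_\bka,\si)$, and the cuspidal support of $S_\bla$ is
$$\Big(G_m\times\GL_1^{\,r}\times\prod_{j\geq0}\GL_{e\ell^j}^{\,|\si_{(j)}|},\quad S_\bka\otimes C_1^{\otimes r}\otimes\bigotimes_{j\geq0}C_{e\ell^j}^{\otimes|\si_{(j)}|}\Big).$$
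In particular, $S_\bla$ is cuspidal if and only if $\bla$ is cuspidal.
\end{theorem}

\begin{proof}
We argue by induction on $n$. Among the periodic labels of $G_n$, let $I$ be the set of those $\bmu$ for which the module $S_\bmu$ is not cuspidal. Let $I'$ be the set of those that are not cuspidal symbols.

For $\bmu$ periodic and $\bka$ cuspidal, Proposition \ref{leading}, Lemma \ref{afunction} and (A) give
\begin{equation}\label{triang}
\langle\mathsf{b}_\si\bka,[S_\bmu]\rangle\ \begin{cases}\neq0&\text{if }\bmu=\ta_\si\bka,\\ =0&\text{if }\bmu\neq\ta_\si\bka\text{ and }\ba(\bmu)\leq\ba(\ta_\si\bka).\end{cases}
\end{equation}
By (B), this pairing equals $\langle\bka\otimes\mathsf{b}_\si,[\sR_M^{G_n}S_\bmu]\rangle$, where $M=G_{n-e|\si|}\times\GL_{e|\si|}$. The first case of \eqref{triang} thus shows that $I'\subset I$.

Let $\bmu\in I$. By Theorem \ref{top}, $S_\bmu=S(S_\bka,\si)$ with $\si\neq\emptyset$ and $S_\bka$ cuspidal. By induction, $\bka$ is a cuspidal symbol. Setting $\pi(\bmu)=\ta_\si\bka$ defines a map $I\to I'$, which is injective by Lemma \ref{decomp}. Hence $I=I'$, and $\pi$ is a permutation of this set.

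We have $\mathsf{b}_\si\in\mathsf{s}_{\si^e}+\sum_{\nu\lhd\si^e}\Z\mathsf{s}_\nu$. By Theorem \ref{top}, (A) and Theorem \ref{GL} (1),
$$\langle\mathsf{b}_\si\bka,[S_\bmu]\rangle=\langle\bka,[S_\bka]\rangle\,\langle\mathsf{b}_\si,[S(\si^e)]\rangle=1.$$
By \eqref{triang}, either $\pi(\bmu)=\bmu$ or $\ba(\pi(\bmu))<\ba(\bmu)$. Summing over $I$ shows that $\pi$ is the identity.

Together with Theorem \ref{GL} (3), this proves the theorem for periodic labels. The general case follows from \eqref{addGL1}.
\end{proof}

\section{The combinatorial Alvis-Curtis duality}\label{duality}

\subsection{Unitary primes}

We begin with a statement that does not involve labels.

\begin{proposition}\label{dualtop}
For every unitary prime $\ell$, we have $\sd_G\,S(X,\si)=S(X,\sM_\ell(\si))$.
\end{proposition}

\begin{proof}
Let $S=S(X,\si)$, with cuspidal support $(L,Y)$, and let $M$ be as in Theorem \ref{top}. As $\sd_GS$ lies in the same series as $S$, the module $\sR_M^G\sd_GS$ is simple. By Theorem \ref{GL} (5), the module $Z=X\otimes S(\sM_\ell(\si)^e)$ has non-zero coefficient in
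$$\sD_M[\sR_M^GS]=\pm\sR_M^G\sD_G[S],$$
and it lies in the series of $(L,Y)$. If $T$ is simple and $\dep(T)<\dep(S)$, then $\sR_L^GT=0$, so $Z$ is not a composition factor of $\sR_M^GT$. Now \eqref{perv} gives $Z=\sR_M^G\sd_GS$, and we conclude by Theorem \ref{top}.
\end{proof}

\begin{corollary}\label{two}
If $\ell=2$, then $\sd_{G_n}$ fixes every simple unipotent module.
\end{corollary}

\begin{proof}
Here $e=1$, so all these modules are periodic, and $\sM_2$ is the identity.
\end{proof}

\begin{theorem}\label{main}
Let $G=\GU_N(q)$ and let $\ell$ be any unitary prime, or let $G=\Sp_{2n}(q)$ or $\SO_{2n+1}(q)$ with $q$ odd and let $\ell$ be any odd unitary prime. Then
$$\sd_G(S_\bla)=S_{\Phi^{(\ell)}(\bla)}$$
for every simple unipotent $\kk G$-module $S_\bla$.
\end{theorem}

\begin{proof}
Write $\sd_G(S_\bla)=S_{\sd\bla}$ throughout the tower. Theorem \ref{HC} and Proposition \ref{dualtop} give $\sd(\ta_\si\bka)=\ta_{\sM_\ell(\si)}\bka$. It remains to prove that $\sd\tf_i=\tf_{s-i}\sd$ when $e\geq2$.

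Transposing and exchanging the two components turns a box of residue $i$ into a box of residue $s-i$. So $\sD E_i=-E_{s-i}\sD$ by (B). Let $r=\varepsilon_i(\bla)$ and $\bmu=\te_i^r\bla$. By Proposition \ref{crystal},
$$r!\,\sD[S_\bmu]=\pm E_{s-i}^r\,\sD[S_\bla].$$
We have $\dep(S_\bmu)=\dep(S_\bla)-r$ by \eqref{addGL1}. For any simple $T$, the constituents of $E_{s-i}^r[T]$ have depth at most $\dep(T)-r$, by Section \ref{hcfacts}. Comparing the terms of depth $\dep(S_\bmu)$ by means of \eqref{perv}, we find that $S_{\sd\bmu}$ occurs in $E_{s-i}^r[S_{\sd\bla}]$.

In particular $\varepsilon_{s-i}(\sd\bla)\geq\varepsilon_i(\bla)$, and equality holds because $\sd$ is an involution. Proposition \ref{crystal} now gives $\sd\bmu=\te_{s-i}^{\,r}\sd\bla$. Thus $\sd(\tf_i^r\bmu)=\tf_{s-i}^{\,r}\sd\bmu$ whenever $\varepsilon_i(\bmu)=0$ and $\tf_i^r\bmu\neq0$. This is the required relation.
\end{proof}

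\begin{corollary}\label{ringel}
In the situation of Theorem \ref{main}, let $e\geq2$. On the labels of $G_n$, the involution $\sd_{G_n}$ coincides with the combinatorial Ringel duality $\Phi$ of \cite{GJN} if and only if $n<e\ell$.
\end{corollary}

\begin{proof}
Use Remark \ref{compare}. If $n<e\ell$, then $|\si|<\ell$ in \eqref{normal}, so $\sM_\ell(\si)=\si^\tr$. If $n\geq e\ell$, let $\bemp$ be the label of $G_0$. The crystal component of $\ta_{(\ell)}\bemp$ contains a label of $G_n$. The two involutions differ on it, since $\sM_\ell((\ell))$ is $\ell$-regular and $(1^\ell)$ is not.
\end{proof}

\begin{example}
Let $G=\GU_N(q)$ and $\ell\mid q+1$, so that $e=1$. In terms of partitions of $N$, the decomposition \eqref{normal} reads $\la=2\si+\kappa$, where $\kappa_j-\kappa_{j+1}\leq1$ for all $j$. So $S_\la$ is cuspidal if and only if $\la^\tr$ has distinct parts, a criterion that goes back to \cite{GHM94}, \cite{GHM96}. The duality is
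$$2\si+\kappa\longmapsto2\,\sM_\ell(\si)+\kappa.$$
For $N=6$, it sends the trivial module $S_{(6)}$ to $S_{(6)}$ if $\ell=2$, to $S_{(4,2)}$ if $\ell=3$, and to $S_{(2^3)}$ if $\ell\geq5$.
\end{example}

\begin{example}
Let $G=\Sp_{12}(q)$ and let $\ell$ be an odd prime dividing $q+1$. Then $e=2$, and the principal series has charge $(0,0)$. We find
$$\ta_{(3)}\bemp=(3^2,\emptyset),\qquad\ta_{(2,1)}\bemp=(2^2,1^2),\qquad\ta_{(1^3)}\bemp=(1^4,1^2).$$
For $\ell\geq5$, these three labels form the series of $C_2^{\otimes3}$, and $\sd_G$ exchanges the first and the third. For $\ell=3$, it exchanges the first and the second, while the third lies in the series of $C_6$ and is fixed.
\end{example}

\subsection{Linear primes}

Here the answer follows from known results and Lemma \ref{unique}. Fact (B) holds for any $\ell$, with the index $t$ of the series in place of the charge. For a linear prime, Gruber and Hiss \cite{GrH} proved that the decomposition matrix of the unipotent characters is block diagonal with respect to the ordinary series, and that in each series
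$$[S_{(\la^1,\la^2)}]=[S(\la^1)]\otimes[S(\la^2)]\in\Sym\otimes\Sym.$$
For $\mu=\rho\sqcup\si^e$ with $\rho$ an $e$-regular partition, put $\mu^*=m_e(\rho)\sqcup\sM_\ell(\si)^e$.

\begin{proposition}\label{linear}
If $\ell$ is linear, then $\sd_{G_n}$ preserves $t$ and sends $S_{(\la^1,\la^2)}$ to $S_{((\la^2)^*,(\la^1)^*)}$.
\end{proposition}

\begin{proof}
By (B), the dual of $[S(\la^1)]\otimes[S(\la^2)]$ is $\pm\,\sD[S(\la^2)]\otimes\sD[S(\la^1)]$. By Theorem \ref{GL} (5), the stated module has non-zero coefficient in it. Apply Lemma \ref{unique}.
\end{proof}

\subsection{Non-unipotent modules of unitary groups}

Let $G=\GU_N(q)$. Its simple modules are partitioned according to the classes of semisimple $\ell'$-elements $y\in G$. The centralizer $H$ of $y$ is a product of general linear and unitary groups over extensions of $\F_q$, and $y$ defines a linear character $\hat y$ of $H$. By \cite{BR}, the map $\pm R_H^G(\hat y\otimes-)$ on Grothendieck groups induces a bijection $\Theta_y$ from the simple unipotent $\kk H$-modules onto the simple $\kk G$-modules attached to $y$.

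\begin{corollary}\label{allblocks}
We have $\sd_G\circ\Theta_y=\Theta_y\circ\sd_H$. Hence Theorem \ref{GL} (5), Theorem \ref{main} and Proposition \ref{linear} determine $\sd_G$ on all simple $\kk\GU_N(q)$-modules, for every $q$ and every prime $\ell\nmid q$.
\end{corollary}

\begin{proof}
The class functions of $H$ are spanned by Deligne-Lusztig characters, on which the duality acts by the sign attached to the rank of the torus, up to a sign depending only on the group. So the duality commutes with $R_H^G(\hat y\otimes-)$ up to a global sign. Apply Lemma \ref{unique} to $\Theta_y\sd_H\Theta_y^{-1}$.
\end{proof}

\section{Other classical groups}\label{rest}

Two families are not covered by our results. In types $B$ and $C$ with $q$ even, the labeling of simple modules by symbols is itself missing, since \cite{BDT} requires good defining characteristic. The proofs of Theorem \ref{top} and Proposition \ref{dualtop} use neither unitriangularity nor the categorical action, so we expect (A) and (C) to be the only obstacles there. We have also not treated the even orthogonal groups. For these one would have to pass to the disconnected groups $\mathrm{O}^\pm_{2n}(q)$, and then decide when the duality exchanges the signs attached to degenerate symbols.

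\begin{thebibliography}{99}

\bibitem{BR} C. Bonnaf\'e and R. Rouquier, \emph{Cat\'egories d\'eriv\'ees et vari\'et\'es de Deligne-Lusztig}, Publ. Math. IH\'ES 97 (2003).

\bibitem{BDT} O. Brunat, O. Dudas and J. Taylor, \emph{Unitriangular shape of decomposition matrices of unipotent blocks}, Ann. of Math. 192 (2020).

\bibitem{CaRi} M. Cabanes and J. Rickard, \emph{Alvis-Curtis duality as an equivalence of derived categories}, in: Modular representation theory of finite groups, de Gruyter, 2001.

\bibitem{CR08} J. Chuang and R. Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. 167 (2008).

\bibitem{CR17} J. Chuang and R. Rouquier, \emph{Perverse equivalences}, preprint, 2017.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of finite groups of Lie type}, Cambridge University Press, 1991.

\bibitem{DD} R. Dipper and J. Du, \emph{Harish-Chandra vertices and Steinberg's tensor product theorems for finite general linear groups}, Proc. London Math. Soc. 75 (1997).

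\bibitem{DJ} O. Dudas and N. Jacon, \emph{Alvis-Curtis duality for finite general linear groups and a generalized Mullineux involution}, SIGMA 14 (2018), 007.

\bibitem{DN} O. Dudas and E. Norton, \emph{Decomposition numbers for the principal $\Phi_{2n}$-block of $\Sp_{4n}(q)$ and $\SO_{4n+1}(q)$}, arXiv:2102.06055.

\bibitem{DVV1} O. Dudas, M. Varagnolo and E. Vasserot, \emph{Categorical actions on unipotent representations of finite unitary groups}, Publ. Math. IH\'ES 129 (2019).

\bibitem{DVV2} O. Dudas, M. Varagnolo and E. Vasserot, \emph{Categorical actions on unipotent representations of finite classical groups}, arXiv:1603.00742.

\bibitem{FK} B. Ford and A. Kleshchev, \emph{A proof of the Mullineux conjecture}, Math. Z. 226 (1997).

\bibitem{Ge} M. Geck, \emph{On the decomposition numbers of the finite unitary groups in non-defining characteristic}, Math. Z. 207 (1991).

\bibitem{GHM94} M. Geck, G. Hiss and G. Malle, \emph{Cuspidal unipotent Brauer characters}, J. Algebra 168 (1994).

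\bibitem{GHM96} M. Geck, G. Hiss and G. Malle, \emph{Towards a classification of the irreducible representations in non-describing characteristic of a finite group of Lie type}, Math. Z. 221 (1996).

\bibitem{GM} M. Geck and G. Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem{Ger} T. Gerber, \emph{Heisenberg algebra, wedges and crystals}, arXiv:1612.08760.

\bibitem{GHJ} T. Gerber, G. Hiss and N. Jacon, \emph{Harish-Chandra series in finite unitary groups and crystal graphs}, arXiv:1408.1210.

\bibitem{GJN} T. Gerber, N. Jacon and E. Norton, \emph{Generalized Mullineux involution and perverse equivalences}, arXiv:1808.06087.

\bibitem{GN} T. Gerber and E. Norton, \emph{The $\slinf$-crystal combinatorics of higher level Fock spaces}, J. Comb. Algebra 2 (2018).

\bibitem{GrH} J. Gruber and G. Hiss, \emph{Decomposition numbers of finite classical groups for linear primes}, J. Reine Angew. Math. 485 (1997).

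\bibitem{Hi} G. Hiss, \emph{Harish-Chandra series of Brauer characters in a finite group with a split $BN$-pair}, J. London Math. Soc. 48 (1993).

\bibitem{JL} N. Jacon and C. Lecouvey, \emph{A combinatorial decomposition of higher level Fock spaces}, arXiv:1202.2668.

\bibitem{Ja} G. James, \emph{The irreducible representations of the finite general linear groups}, Proc. London Math. Soc. 52 (1986).

\bibitem{Mul} G. Mullineux, \emph{Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups}, J. London Math. Soc. 20 (1979).

\bibitem{No} E. Norton, \emph{On modular Harish-Chandra series of finite unitary groups}, Represent. Theory 24 (2020), 483--524.

\bibitem{SV} P. Shan and E. Vasserot, \emph{Heisenberg algebras and rational double affine Hecke algebras}, J. Amer. Math. Soc. 25 (2012).

\end{thebibliography}

\end{document}
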